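# Berry–Esseen theorems for the quadratic matching cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu_n$ be the empirical measure of $n$ independent points drawn from the uniform law $\mu$ on the flat torus of dimension $d\ge4$. For $d\ge7$, we prove a Berry–Esseen bound of order $n^{-1/2}$ for $W_2^2(\mu_n,\mu)$. This rate fails for $d=4,5,6$, where the exact orders are $(\log n)^{-3/2}$, $n^{-3/10}$ and $n^{-1/2}\log n$. In these three dimensions we also obtain a one-term Edgeworth expansion. The proofs combine characteristic functions, the geometry of Laguerre cells and conditioning on coarse random labels of the points.

## 1. Introduction

Let $\mu$ be the uniform distribution on $\mathbb R^d/\mathbb Z^d$, and let $\mu_n$ be the empirical measure of $n$ independent points with law $\mu$. The quadratic matching cost $\mathcal W_n=W_2^2(\mu_n,\mu)$ is the least mean squared distance over which $\mu$ can be moved onto $\mu_n$. Write $s_n^2=\operatorname{Var}\mathcal W_n$. In order to use $\mathcal W_n$ as a statistic (cf. [16]), one would like to know whether, and how fast,
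$$\Delta_n=\sup_{x\in\mathbb R}\big|P(\mathcal W_n-\mathbb E\mathcal W_n\le xs_n)-\Phi(x)\big|$$
tends to zero, where $\Phi$ is the standard normal distribution function.

The mean cost has been studied since Ajtai, Komlós and Tusnády [1]; see Ambrosio, Stra and Trevisan [2] and Goldman and Trevisan [15] for its asymptotics. Results on fluctuations are more recent. The central limit theorem of del Barrio and Loubes [8] degenerates when the sample comes from the reference measure, and the limit law in this case was posed as a problem in [7]. On the torus, Feng and Mordant [12] found non-Gaussian limits for $d=2,3$ and a Gaussian limit for $d=4$. Feng [11] then proved that $\Delta_n\to0$ and $s_n^2\asymp n^{-1-4/d}$ for $d\ge5$. These theorems are stated without a rate. To our knowledge, neither the order of $\Delta_n$ nor the validity of the classical rate $n^{-1/2}$ was known for any $d\ge4$. We show that the classical rate holds if and only if $d\ge7$, and we find the exact order in the remaining dimensions.

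To see where the rates come from, recall the ansatz of Caracciolo et al. [4]. It replaces $\mathcal W_n$ by the Coulomb energy
$$\sum_{0<|m|\lesssim n^{1/d}}\frac{|\widehat{\mu_n}(m)|^2}{4\pi^2|m|^2}.\tag{1.1}$$
The variance of (1.1) is governed by $\sum|m|^{-4}$ and its third cumulant by $\sum|m|^{-6}$. This suggests a second critical dimension, namely six.

Two difficulties arise. First, the ansatz does not describe short distances, so the difference between $\mathcal W_n$ and (1.1) cannot be discarded. Its normal approximation has to be proved without an explicit formula. Second, bounds through the variance of a Stein kernel, as in Chatterjee [5], give only $n^{4/d-1}$ for $5\le d\le7$, even for (1.1).

We deal with the first difficulty by giving each point a random label that records its position at a chosen scale. Given the labels, nearby points are exchangeable. This gives a substitute for the Poincaré inequality, valid for symmetric functions, whose constants do not grow with the torus. For the second difficulty, we derive a differential equation for the characteristic function, as in Tikhomirov [18], and integrate by parts twice, as is done on Wiener space in [3].

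## 2. Main results

Throughout, $d\ge4$ is fixed and $n$ is large. Put
$$\varepsilon_n=\begin{cases}(\log n)^{-3/2},&d=4,\\ n^{-3/10},&d=5,\\ n^{-1/2}\log n,&d=6,\\ n^{-1/2},&d\ge7.\end{cases}$$

**Theorem 2.1.** *There is a constant $C$, depending only on $d$, such that $\Delta_n\le C\varepsilon_n$.*

Below dimension seven, the leading error is the skewness of (1.1). Define
$$\lambda_n=\frac{8}{(ns_n)^3}\sum_{m\in\mathbb Z^d,\ 0<|m|\le n^{1/d}}(2\pi|m|)^{-6}.$$

**Theorem 2.2.** *Let $d\in\{4,5,6\}$. Then $\lambda_n\asymp\varepsilon_n$ and*
$$\sup_{x\in\mathbb R}\Big|P(\mathcal W_n-\mathbb E\mathcal W_n\le xs_n)-\Phi(x)-\frac{\lambda_n}{6}(1-x^2)\Phi'(x)\Big|=o(\lambda_n).$$

Since $|1-x^2|\Phi'(x)$ is largest at $x=0$, we obtain the following.

**Corollary 2.3.** *If $d\in\{4,5,6\}$, then $\Delta_n\sim\lambda_n/(6\sqrt{2\pi})$. In particular, for $d\ge4$ we have $\Delta_n=O(n^{-1/2})$ if and only if $d\ge7$.*

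We do not claim a matching lower bound for $d\ge7$, where short distances may contribute to the third cumulant at leading order.

## 3. Applications and examples

**Example 3.1 (Dimension four).** By [12], $s_n^2\sim(\log n)/(16\pi^2n^2)$ when $d=4$. Jacobi's four-square theorem gives $\sum_{m\ne0}|m|^{-6}=\frac54\pi^2\zeta(3)$. Hence
$$\Delta_n\sim\frac{5\zeta(3)}{3\pi\sqrt{2\pi}}\,(\log n)^{-3/2}.$$

**Example 3.2 (Tests of uniformity).** Let $z=\Phi^{-1}(1-\alpha)$, and reject uniformity if $\mathcal W_n>\mathbb E\mathcal W_n+zs_n$. For $d\ge7$, the level is $\alpha+O(n^{-1/2})$. For $d=4,5,6$, it is
$$\alpha+\tfrac16\lambda_n(z^2-1)\Phi'(z)+o(\lambda_n),$$
so the test rejects too often when $z>1$. Replacing $z$ by $z+\lambda_n(z^2-1)/6$ reduces the error to $o(\varepsilon_n)$.

**Example 3.3 (The distance itself).** Let $m_n=\mathbb E\mathcal W_n$. A volume argument gives $m_n\ge cn^{-2/d}$, so $s_n/m_n=O(\varepsilon_n)$ by (4.3) below. For $x\ge-2m_n/s_n$, the event
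$$W_2(\mu_n,\mu)\le\sqrt{m_n}+\frac{xs_n}{2\sqrt{m_n}}$$
equals $\{\mathcal W_n-m_n\le s_n(x+x^2s_n/(4m_n))\}$, and for smaller $x$ it is empty. Its probability is therefore $\Phi(x)+O(\varepsilon_n)$, uniformly in $x$.

## 4. Proofs

We split the cost into a Coulomb energy $Q$ and a remainder $V$, and interpolate along $V+sQ$. Section 4.1 sets this up and states the two main lemmas. The theorems are deduced in Sections 4.2 and 4.3. The main lemmas are proved in Section 4.4, using auxiliary results from Section 4.5.

### 4.1. The Coulomb decomposition

Let $L=n^{1/d}$ and $\mathbb T=\mathbb R^d/L\mathbb Z^d$, so that $\mathbb T$ has volume $n$. Let $X_1,\dots,X_n$ be independent and uniform on $\mathbb T$, and let $\mathcal X\subset\mathbb R^d$ be the set of their lifts. By Kantorovich duality, there are numbers $\psi_i$ such that the convex polytopes
$$A_i=\{x:|x-X_i|^2-\psi_i\le|x-X_j-z|^2-\psi_j\ \text{ for all }j\text{ and }z\in L\mathbb Z^d\}$$
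have volume one. The optimal map $T$ sends $A_i+z$ to $X_i+z$. Its displacement is
$$D(x)=T(x)-x=\nabla u(x),\qquad u(x)=-\tfrac12\min_{j,z}\big(|x-X_j-z|^2-\psi_j\big).$$
Here $u$ is periodic and $u+|x|^2/2$ is convex. We work with
$$F=\int_{\mathbb T}|D|^2=nL^2\mathcal W_n,\qquad\sigma^2=\operatorname{Var}F.$$

We use the following conventions.

1. The letters $k,l$ denote elements of $(2\pi/L)\mathbb Z^d$. We put $e_k(x)=n^{-1/2}e^{-\mathrm ik\cdot x}$ and $\rho_k=\sum_ie_k(X_i)$. A function is *band-limited* if it is a linear combination of the $e_k$ with $|k|\le1$.
2. On $\mathbb T^n$, the gradient is $\nabla=(\nabla_1,\dots,\nabla_n)$, the Laplacian is $\mathcal L$, and $P_t=e^{t\mathcal L}$. Dot products and covariances are bilinear. For $Z,Z'\in H^1(\mathbb T^n)$,
$$\operatorname{Cov}(Z,Z')=\int_0^\infty\mathbb E[\nabla Z\cdot P_t\nabla Z']\,dt.\tag{4.1}$$
3. For $a=(a_1,\dots,a_n)$ and positive weights $\omega_i$, we write $|a|_\omega^2=\sum_i\omega_i|a_i|^2$ and $\|a\|_\omega^2=\mathbb E|a|_\omega^2$. For a number $q$, $\|\cdot\|_q$ is the $L^q(P)$ norm.
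4. Constants in $\lesssim$ may depend on $d$, on fixed exponents, and on a number $\delta=\delta(d)\in(0,1]$ chosen below.

Define
$$g_m(x)=\frac1n\sum_{0<|k|\le\delta}\frac{e^{\mathrm ik\cdot x}}{|k|^{2m}},\qquad Q_m=\sum_{i\ne j}g_m(X_i-X_j)=\sum_{0<|k|\le\delta}\frac{|\rho_k|^2-1}{|k|^{2m}},$$
and $K_m=\sum_{0<|k|\le\delta}|k|^{-2m}$. The order of $K_m$ is $L^{2m}$, $n\log n$ or $n$, according as $2m>d$, $2m=d$ or $2m<d$. We have $\mathbb EQ_m=0$ and $\operatorname{Cov}(Q_m,Q_{m'})=2(1-1/n)K_{m+m'}$. Put
$$Q=Q_1,\qquad V=F-\mathbb EF-Q,\qquad G=\tfrac12Q_2,\qquad\partial Z=\nabla G\cdot\nabla Z.$$
Since $-\mathcal LG=Q$,
$$\mathbb E[QZ]=\mathbb E[\partial Z],\qquad Z\in H^1(\mathbb T^n).\tag{4.2}$$

Next we introduce weights. Let $r_i=\max_{x\in A_i}|x-X_i|$, and let $\tau_i$ be the distance from $X_i$ to the rest of $\mathcal X$. Let $\varpi$ be the $L\mathbb Z^d$-periodization of $(1+|x|)^{-d-1}$. Put
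$$N_i=\sum_{j=1}^n\varpi(X_i-X_j),\qquad b_i=\sum_{j=1}^n\nabla^2g_1(X_i-X_j),$$
$$w_i=N_i(1+|b_i|)(1+r_i)^{3d+5}(1+\tau_i^{-1}),\qquad\Omega(x)=\sum_iw_i\varpi(x-X_i).$$
Then $w_i\ge1$, and $w_1$ has bounded moments of every order $q<d$ by Lemma 4.9. Finally, let $\Theta=(K_3/n)^{1/2}$, and define $\ell$ and $\Lambda$ by the table.

| | $d=4$ | $d=5$ | $d=6$ | $d\ge7$ |
|---|---|---|---|---|
| $\ell$ | $\log n$ | $1$ | $1$ | $1$ |
| $\Lambda$ | $L^{2/3}$ | $L^{1/4}$ | $1$ | $1$ |
| order of $\Theta$ | $L$ | $L^{1/2}$ | $\sqrt{\log n}$ | $1$ |

Thus $K_2\asymp\ell n$ and $\ell\lesssim\Lambda\lesssim\Theta$. If $d\le6$, then $\Lambda/\Theta\to0$.

**Lemma 4.1.** *We have $\partial F=2K_2+2Q_2+J$, where $J\in H^1(\mathbb T^n)$ and*
$$|\mathbb EJ|\le C\delta K_2,\qquad\|\nabla J\|_{1/w}\lesssim\ell\sqrt n,\qquad\operatorname{Var}J\lesssim nL^{9/4}.$$
*The constant $C$ does not depend on $\delta$.*

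**Lemma 4.2.** *For $\theta\in\mathbb R$ and $Z\in H^1(\mathbb T^n)$:*

(i) $\operatorname{Var}V\lesssim\ell n$;

(ii) $|\operatorname{Cov}(Z,e^{\mathrm i\theta V})|\lesssim|\theta|\sqrt n\,\Lambda\,\|\nabla Z\|_{1/w}$;

(iii) $|\mathbb Ee^{\mathrm i\theta V}-e^{-\theta^2\operatorname{Var}V/2}|\lesssim|\theta|^3n\Lambda^2$.

By (4.2) and Lemma 4.1, $\operatorname{Cov}(Q,V)=\mathbb EJ+2K_2/n$. We fix $\delta$ so small that $|\operatorname{Cov}(Q,V)|\le\frac14\operatorname{Var}Q$ for large $n$. For $0\le s\le1$, let $F_s=V+sQ$ and $v(s)=\operatorname{Var}F_s$. Then
$$\sigma^2-v(s)=(1-s)\big[(1+s)\operatorname{Var}Q+2\operatorname{Cov}(Q,V)\big]\ge\tfrac12(1-s)\operatorname{Var}Q.$$
Together with Lemma 4.2(i), this gives
$$\sigma^2\asymp\ell n,\qquad\sigma^2-v(s)\gtrsim(1-s)\sigma^2,\qquad\lambda:=8K_3/\sigma^3\asymp\varepsilon_n.\tag{4.3}$$

Let $H_s=\partial F_s-\mathbb E\partial F_s$. By Lemmas 4.1 and 4.7,
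$$H_s=Z_s-(1-s)\mathcal R_1,\qquad Z_s=2sQ_2+J-\mathbb EJ,\qquad\|\mathcal R_1\|_2^2\lesssim K_3.$$
Since $K_3\le K_4\lesssim L^2K_3$,
$$\|Z_s\|_2^2+\|H_s\|_2^2\lesssim K_4+nL^{9/4}\lesssim\lambda\eta_n\sigma^4,\qquad\eta_n:=\frac{L^2+L^{9/4}\Theta^{-2}}{\sigma}.\tag{4.4}$$
Here $\eta_n\lesssim(\log n)^{-1/2}$ for $d=4$, and $\eta_n\lesssim L^{-1/4}$ for $d\ge5$. In all cases, $\eta_n\log(1/\lambda)\to0$.

Fix $\xi\in\mathbb R$, put $\theta=\xi/\sigma$, and define
$$M_s(Z)=e^{-\theta^2(\sigma^2-v(s))/2}\,\mathbb E[Ze^{\mathrm i\theta F_s}].$$
We have $v'(s)=2\mathbb E\partial F_s$. Applying (4.2) to $Ze^{\mathrm i\theta F_s}$, we get for $Z\in H^1$
$$\frac d{ds}M_s(Z)=\mathrm i\theta M_s(\partial Z)-\theta^2M_s(ZH_s).\tag{4.5}$$
By (4.3), there is $c>0$ such that
$$|M_s(Z)|\le e^{-c(1-s)\xi^2}\|Z\|_1,\qquad\int_0^1(1-s)e^{-c(1-s)\xi^2}ds\lesssim\frac1{1+\xi^4}.\tag{4.6}$$

The characteristic function of $(F-\mathbb EF)/\sigma$ is $M_1(1)$. Use (4.5) first with $Z=1$ and then, for each $s$, with $Z=Z_s$. This yields
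$$M_1(1)-e^{-\xi^2/2}=\mathbf A+\mathbf B+\mathbf C,$$
where
$$\mathbf A=-2\mathrm i\theta^3\int_0^1\!\!\int_0^ssM_r(\partial Q_2)\,dr\,ds,$$
$$\mathbf B=M_0(1)-e^{-\xi^2/2}-\theta^2\int_0^1M_0(Z_s)\,ds,$$
$$\mathbf C=\theta^2\int_0^1(1-s)M_s(\mathcal R_1)\,ds+\int_0^1\!\!\int_0^s\big[\theta^4M_r(Z_sH_r)-\mathrm i\theta^3M_r(\partial J)\big]dr\,ds.$$

#### 4.1.1. Part A

The variable $\partial Q_2=\frac12|\nabla Q_2|^2$ is nonnegative, and its mean is $\operatorname{Cov}(Q,Q_2)\le2K_3$. Hence (4.6) gives
$$|\mathbf A|\lesssim\lambda\,\frac{|\xi|^3}{1+\xi^4}.\tag{4.7}$$

#### 4.1.2. Part B

The variable $Z_s$ is centered, and $\|\nabla Z_s\|_{1/w}\lesssim\sqrt{K_3}+\ell\sqrt n\lesssim\sqrt n\,\Theta$. Since $F_0=V$, Lemma 4.2(ii) and (iii) give
$$|\mathbf B|\lesssim|\theta|^3n\Lambda\Theta\,e^{-c\xi^2}\lesssim\lambda\frac\Lambda\Theta|\xi|^3e^{-c\xi^2}.$$

#### 4.1.3. Part C

By Lemmas 4.7 and 4.9, $\|\nabla G\|_w\lesssim\sqrt{K_3}$. Therefore
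$$\frac{\|\partial J\|_1}{\sigma^3}\le\frac{\|\nabla G\|_w\|\nabla J\|_{1/w}}{\sigma^3}\lesssim\lambda\frac\ell\Theta,\qquad\frac{\|\mathcal R_1\|_1}{\sigma^2}\lesssim\lambda\frac{\sqrt\ell}\Theta.$$
With (4.4) and (4.6), we obtain
$$|\mathbf C|\lesssim\lambda\,\frac{(\Lambda/\Theta)(\xi^2+|\xi|^3)+\eta_n\xi^4}{1+\xi^4}.$$
Combining parts B and C,
$$\int_{|\xi|\le\lambda^{-2}}\frac{|\mathbf B|+|\mathbf C|}{|\xi|}\,d\xi\lesssim\lambda\Big(\frac\Lambda\Theta+\eta_n\log\frac1\lambda\Big).\tag{4.8}$$

### 4.2. Proof of Theorem 2.1

Apply Esseen's smoothing inequality [10, XVI.3, Lemma 2] with cutoff $\lambda^{-2}$. By (4.7) and (4.8),
$$\Delta_n\lesssim\lambda^2+\int_{|\xi|\le\lambda^{-2}}\frac{|\mathbf A|+|\mathbf B|+|\mathbf C|}{|\xi|}\,d\xi\lesssim\lambda\asymp\varepsilon_n.\qquad\square$$

### 4.3. Proof of Theorem 2.2

Let $d\le6$. The frequencies $\delta<|k|\le2\pi$ contribute $O(n)=o(K_3)$ to $\sum|k|^{-6}$, so $\lambda_n\sim\lambda$. The right side of (4.8) is $o(\lambda)$. By the smoothing inequality, (4.7) and dominated convergence, it suffices to show that $\mathbf A/\lambda\to(\mathrm i\xi)^3e^{-\xi^2/2}/6$ for each fixed $\xi$. By the definition of $\mathbf A$, this follows from
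$$M_r(\partial Q_2)/(2K_3)\to e^{-\xi^2/2}\quad\text{uniformly in }r\in[0,1].\tag{4.9}$$

Lemma 4.7 gives $\partial Q_2=2(1-1/n)K_3+2Q_3+\mathcal R_2$, with $\|\mathcal R_2\|_2\lesssim K_3/\sqrt n$. By (4.4), $\theta^2\sup_s\|H_s\|_2\to0$. Thus (4.5) and Lemma 4.2(iii) show that $M_r(1)\to e^{-\xi^2/2}$ uniformly in $r$.

Next, $\|Q_3\|_2\lesssim L^6\lesssim K_3$ and $\mathbb E|\nabla Q_3|^2\lesssim K_5\lesssim L^{10}$. By (4.5) and Lemma 4.2(ii),
$$|M_r(Q_3)|\lesssim\frac{\sqrt n\,\Lambda L^5}{\sigma}+\frac{\sqrt{K_3}\,L^5}{\sigma}+o(L^6)=o(K_3),$$
because $\Lambda=o(L)$ and $L^2=o(\sigma)$. This proves (4.9). $\square$

### 4.4. Proof of main lemmas

#### 4.4.1. Differentiating the optimal plan

For a band-limited function $g$, let
$$I(g)=\int_{\mathbb T}\int_0^1g(x+sD(x))\,D_p(x)D_{p'}(x)\,s^j\,ds\,dx,\qquad I_k=I(e_k).$$
Here $1\le p,p'\le d$ and $j\in\{0,1\}$. We suppress these indices, and in upper bounds we sum over them.

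**Lemma 4.3.** *We have $\nabla_iF=2\int_{A_i}D$. The functions $I(g)$ and the components of $\nabla V$ belong to $H^1(\mathbb T^n)$, and*
$$|\nabla I(g)|^2_{1/w}\lesssim\int_{\mathbb T}|g|^2\Omega,\qquad|\nabla^2V(a,a')|\lesssim|a|_w|a'|_w.\tag{4.10}$$
*The constants do not depend on $\delta$.*

*Proof.* We use the standard calculus of Laguerre cells; cf. [6, 11, 17]. Suppose the points are distinct. No facet of $A_i$ is cut out by two of the defining inequalities. Otherwise three sites would be collinear, and the cell of the middle one would lie in a hyperplane. Hence integrals of smooth functions over $A_i$ are locally $C^1$ in $(X,\psi)$. The Jacobian of the volumes in $\psi$ is a weighted Laplacian of the connected adjacency graph. By the implicit function theorem, $\psi$ is $C^1$ in $X$ under the normalization $\sum\psi_i=0$.

Let $\nu$ be surface measure on the facets in $\mathbb T$, divided by twice the distance between the two adjacent sites. Since $A_i$ is convex, the $\nu$-mass of its facets satisfies $\nu_i\lesssim r_i^{d-1}/\tau_i$. Write $[f]$ for the jump of $f$ across a facet.

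Move the points with velocity $a$. Let $\pi=2D\cdot a_i$ and $\dot\psi=\dot\psi_i$ on $A_i$. Differentiating the equations of the facets shows that their motion contributes
$$-\int[f]\,[\pi-\dot\psi]\,d\nu$$
to the derivative of $\int_{\mathbb T}f$, for any $f$ that is smooth on each cell. The volumes are fixed, so this term vanishes when $f$ is constant on each cell. Taking $f=\dot\psi$, we get
$$\int[\pi-\dot\psi]^2d\nu\le\int[\pi]^2d\nu\lesssim\sum_i\nu_ir_i^2|a_i|^2\lesssim|a|_w^2.$$
The facet term also vanishes for $f=|D|^2$, whose jump is $[\psi]$. This gives the formula for $\nabla_iF$. In general, if $f=f_i(x,X_i)$ on $A_i$, then
$$\Big|a\cdot\nabla\!\int_{\mathbb T}f\Big|\lesssim\sum_i|a_i|\sup_{A_i}|\nabla_{X_i}f_i|+\Big(\sum_i\nu_i\sup_{A_i}|f_i|^2\Big)^{1/2}|a|_w.$$

The choice $f_i=2(X_i-x)\cdot a_i'$ gives $|\nabla^2F(a,a')|\lesssim|a|_w|a'|_w$. For $I(g)$, both suprema are $\lesssim(1+r_i)^2\sup_{B(X_i,r_i)}(|g|+|\nabla g|)$. Lemma 4.6(i) and the definition of $w_i$ then give the first bound in (4.10).

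For real $a$, direct differentiation gives
$$\nabla^2Q(a,a)=2\sum_{0<|k|\le\delta}|k|^{-2}\Big|\sum_ie_k(X_i)\,k\cdot a_i\Big|^2+2\sum_ia_i\cdot b_ia_i.$$
This is $O(|a|_w^2)$ by Lemma 4.6(ii). Polarization gives the second bound in (4.10).

Finally, $I(g)$ and $\nabla V$ are bounded and are $C^1$ off the set where two points coincide. Almost every line parallel to an axis misses that set. Their gradients are square integrable by (4.10) and Lemma 4.9, so they belong to $H^1$. $\square$

We record two identities. Let $\phi$ be a smooth periodic function of mean zero, and let $U$ be a smooth periodic divergence-free vector field. We have $\sum_i\nabla\phi(X_i)\cdot\nabla_iF=2\int\nabla\phi(T)\cdot D$ and $\int\phi(T)=\sum_i\phi(X_i)$. Also $\int U\cdot D=0$, since $D=\nabla u$. Taylor's formula therefore gives
$$\sum_i\nabla\phi(X_i)\cdot\nabla_iF=2\sum_i\phi(X_i)+2\int_{\mathbb T}\int_0^1s\,\nabla^2\phi(x+sD)[D,D]\,ds\,dx,\tag{4.11}$$
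$$\sum_iU(X_i)\cdot\nabla_iF=2\int_{\mathbb T}\int_0^1\nabla U(x+sD)[D,D]\,ds\,dx.\tag{4.12}$$

#### 4.4.2. Conditioning on labels

A *symmetric field* is a square integrable function $a=(a_1,\dots,a_n)$ of the points, with components in a finite-dimensional Hilbert space, such that permuting the points permutes the components. Put
$$\widehat a(k)=\sum_ie_k(X_i)a_i,\qquad\langle a\rangle_h^2=\sum_{|k|\le1/h}\mathbb E|\widehat a(k)|^2.$$
Let $\mathcal H=\{2^{-m}L:m\ge0\}\cap[1,L]$. For $h\in\mathcal H$, let $\Pi_h$ be the orthogonal projection of $L^2(\mathbb T^n)$ onto the characters $e^{\mathrm i\alpha\cdot X}$, $\alpha=(k_1,\dots,k_n)$, with $|\alpha|\le c_0/h$. The small constant $c_0=c_0(d)\le1$ is fixed in the next proof.

**Lemma 4.4.** *For each $h\in\mathcal H$, there is a positive symmetric field $\epsilon$ with $\|\epsilon_1\|_q\lesssim h^{-d}$ for all $q<\infty$, such that every symmetric field $a$ satisfies*
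$$\mathbb E|\Pi_ha|^2\lesssim\langle a\rangle_h^2+\|a\|_\epsilon^2.$$

*Proof.* Fix an even Schwartz probability density $\kappa$ whose Fourier transform $\widehat\kappa$ is supported in the unit ball. Put
$$\omega(x)=\sum_{z\in L\mathbb Z^d}\kappa\Big(\frac{x+z}h\Big)=\frac{h^d}n\sum_k\widehat\kappa(hk)e^{\mathrm ik\cdot x}.$$
The characters with $|k|\le1/h$ are orthonormal for the uniform law on the grid $h\mathbb Z^d/L\mathbb Z^d$. In particular $\sum_y\omega(x-y)=1$, where $y$ runs over the grid.

Given $X$, choose independent labels $Y_i$ with $P(Y_i=y\mid X)=\omega(X_i-y)$. The labels are independent and uniform on the grid. Given $Y$, the points are independent, with densities $h^{-d}\omega(\cdot-Y_i)$. Hence
$$\mathbb E[e^{\mathrm i\alpha\cdot X}\mid Y]=e^{\mathrm i\alpha\cdot Y}\prod_j\widehat\kappa(hk_j),$$
and these functions are orthogonal for distinct $\alpha$. Since $\widehat\kappa(k)\ge1-C|k|^2$, the product is at least $1/2$ when $|\alpha|\le c_0/h$ and $c_0$ is small. Thus
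$$\mathbb E|\Pi_ha|^2\le4\,\mathbb E\big|\mathbb E[a\mid Y]\big|^2.$$

Let $n_y$ be the number of points with label $y$, and let $S_y=\sum_{i:Y_i=y}a_i$. Points with the same label are conditionally exchangeable. Hence $\mathbb E[a_i\mid Y]=\mathbb E[S_y/n_y\mid Y]$ on $\{Y_i=y\}$. By Jensen's inequality,
$$\mathbb E\big|\mathbb E[a\mid Y]\big|^2\le\mathbb E\sum_{y:\,n_y>0}\frac{|S_y|^2}{n_y}\le\frac2{h^d}\,\mathbb E\sum_y|S_y|^2+\mathbb E\sum_i|a_i|^2\mathbf 1\{n_{Y_i}<h^d/2\}.$$
Now condition on $X$ instead. Independence of the labels and Parseval's identity on the grid give
$$h^{-d}\sum_y\mathbb E[|S_y|^2\mid X]\le h^{-d}\sum_y\Big|\sum_i\omega(X_i-y)a_i\Big|^2+h^{-d}|a|^2=\sum_k\widehat\kappa(hk)^2|\widehat a(k)|^2+h^{-d}|a|^2.$$
Take $\epsilon_i=h^{-d}+P(n_{Y_i}<h^d/2\mid X)$. Chernoff's bound gives $P(n_{Y_1}<h^d/2)\lesssim e^{-ch^d}$, which implies the moment bound. $\square$

**Lemma 4.5.** *For $1\le R\le L$,*
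$$\sum_{0<|k|\le1/R}\mathbb E|I_k|^2\lesssim\ell nR^{-d/2}.$$

*Proof.* We use the following fact. Suppose a bilinear form $\mathsf B$ satisfies $|\mathsf B(x,y)|^2\le\mathsf A(x)\mathsf C(y)$, where $\mathsf A,\mathsf C$ are nonnegative Hermitian forms. Then $\mathsf B$ factors as a contraction between their square roots. Hölder's inequality for Schatten norms gives
$$\|\mathsf B\|_{HS}^2\le\|\mathsf A\|_{HS}\|\mathsf C\|_{HS}.\tag{4.13}$$

Let $\mathsf A_R$ be the form $\int|g|^2\Omega$ on the span of the $e_k$ with $|k|\le1/R$. Its entries are Fourier coefficients of $\Omega$, and it has $O(nR^{-d})$ rows. By Bessel's inequality and Lemma 4.9,
$$\mathbb E\|\mathsf A_R\|_{HS}^2\lesssim nR^{-d}\,\mathbb E\Omega(0)^2\lesssim nR^{-d}.$$

We apply (4.13) and (4.10) to $\mathsf B(g,a)=a\cdot\nabla I(g)$ in three ways. First, take $a_i=f(X_i)$, with the coordinates of $f$ in the span of the $e_l$, $|l|\le1/h$. Lemma 4.6(i) gives $|a|_w^2\lesssim\int|f|^2\Omega$, so
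$$\sum_{|k|\le1/R}\langle\nabla I_k\rangle_h^2\lesssim\mathbb E\big[\|\mathsf A_R\|_{HS}\|\mathsf A_h\|_{HS}\big]\lesssim n(Rh)^{-d/2}.$$
Next, take $a_i=\sqrt{\epsilon_i}\,y_i$ or $a_i=y_i$, with $y$ arbitrary. Then $\mathsf C$ is diagonal, with entries $\epsilon_iw_i$ or $w_i$. We get
$$\sum_{|k|\le1/R}\|\nabla I_k\|_\epsilon^2\lesssim nR^{-d/2}h^{-d},\qquad\sum_{|k|\le1/R}\mathbb E|\nabla I_k|^2\lesssim nR^{-d/2}.$$

Grouping the characters of $\mathbb T^n$ into dyadic shells shows that
$$\operatorname{Var}I_k\lesssim\mathbb E|\nabla I_k|^2+\sum_{h\in\mathcal H}h^2\,\mathbb E|\Pi_h\nabla I_k|^2,$$
where $\operatorname{Var}I_k$ means $\mathbb E|I_k-\mathbb EI_k|^2$. By translation invariance, $\mathbb EI_k=0$ for $k\ne0$. Lemma 4.4 and the bound $\sum_{h\in\mathcal H}h^{2-d/2}\lesssim\ell$ finish the proof. $\square$

#### 4.4.3. Proof of Lemma 4.1

We have $\nabla_iG=\nabla\phi(X_i)$, where
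$$\phi(x)=\sum_jg_2(x-X_j)=\sum_{0<|k|\le\delta}|k|^{-4}\,\overline{\rho_k}\,e_k(x),\qquad\sum_i\phi(X_i)=K_2+Q_2.$$
Thus (4.11) gives the asserted decomposition, with
$$J=-2\sum_{p,p'}\sum_{0<|k|\le\delta}\frac{k_pk_{p'}}{|k|^4}\,\overline{\rho_k}\,I_k.$$

*The mean.* Since $-\mathcal L\rho_k=|k|^2\rho_k$, (4.10) and Lemma 4.9 yield
$$|\mathbb E[\overline{\rho_k}I_k]|\le|k|^{-2}\|\nabla\rho_k\|_w\|\nabla I_k\|_{1/w}\le C|k|^{-1},$$
with $C$ independent of $\delta$. Hence $|\mathbb EJ|\le C\sum_{0<|k|\le\delta}|k|^{-3}\le C\delta K_2$.

*The gradient.* Put $\Xi=|\nabla J|_{1/w}^2$. When the derivative falls on the $I_k$, we use (4.10). When it falls on the $\overline{\rho_k}$, we obtain a band-limited field evaluated at the points, and we use Lemma 4.6(ii). Therefore
$$\Xi\lesssim\int_{\mathbb T}|\nabla^2\phi|^2\Omega+\sum_{0<|k|\le\delta}|k|^{-2}|I_k|^2.$$
Lemma 4.6(iii) gives $\|\nabla^2\phi(x)\|_q^2\lesssim K_2/n\lesssim\ell$ for all $q$. Since $\|\Omega(x)\|_3\lesssim1$, the first term has $L^2$ norm $O(\ell n)$. By Lemma 4.5 and dyadic summation, the second has mean $O(\ell^2n)$. Thus $\mathbb E\Xi\lesssim\ell^2n$, as required.

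*The variance.* By Lemma 4.6(i), (ii) and the Cauchy–Schwarz inequality,
$$|I(g)|^2\lesssim\sum_iN_i(1+r_i)^{2d+6}\int_{\mathbb T}|g|^2.$$
By duality and Lemmas 4.8 and 4.9, $\sum_{|k|\le1}|I_k|^2$ has $L^2$ norm $O(n)$. Hence $\|\Xi\|_2\lesssim L^2n$. Interpolating with the bound on $\mathbb E\Xi$,
$$\|\Xi\|_{q/(q-1)}\lesssim\ell^2nL^{4/q},\qquad q\ge2.$$

Separating the characters with $|\alpha|\ge1$ from the others gives
$$\operatorname{Var}J\lesssim\mathbb E|\nabla J|^2+L^2\,\mathbb E|P_1\nabla J|^2\le\mathbb E\big[\Xi\max_iw_i\big]+L^2\,\mathbb E\big[(P_1\Xi)\max_iP_1w_i\big].$$
By Lemma 4.9, the first maximum has $L^q$ norm $O(L^{d/q})$ for $q<d$. The second satisfies the same bound for every $q$. Each expectation is therefore $O(\ell^2nL^{(d+4)/q})$ in the respective range. Take $q$ close to $d$ in the first and $q$ large in the second. Since $(d+4)/d\le2$, we get $\operatorname{Var}J\lesssim nL^{9/4}$. $\square$

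#### 4.4.4. Proof of Lemma 4.2

Put $V_t=P_tV$. By Lemmas 4.3, 4.7 and 4.8, $\|\nabla_1V_t\|_q\lesssim1$ for all $q$, uniformly in $t$.

*Step 1: Cancellation of the long waves.* We claim that
$$\langle\nabla V_t\rangle_h^2\lesssim\ell nh^{-2-d/2},\qquad t\ge0,\ h\in\mathcal H.\tag{4.14}$$
For $h<1/\delta$, this follows from Lemma 4.6(ii).

Let $0<|k|\le\delta$. Apply (4.11) with $\phi=\mathrm i|k|^{-1}e_k$, and (4.12) with $U=ye_k$ for unit vectors $y\perp k$. This gives
$$\big|\widehat{\nabla F}(k)-2\mathrm ik|k|^{-2}\rho_k\big|\lesssim|k|\,|I_k|.$$
On the other hand,
$$\widehat{\nabla Q}(k)=2\sum_{i\ne j}e_k(X_i)\nabla g_1(X_i-X_j).$$
The linear Hoeffding term of this centered U-statistic is $2(1-1/n)\mathrm ik|k|^{-2}\rho_k$. Its degenerate term has second moment $\lesssim\int|\nabla g_1|^2=K_1/n\lesssim1$. Subtracting,
$$\mathbb E|\widehat{\nabla V}(k)|^2\lesssim1+|k|^2\,\mathbb E|I_k|^2.$$
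Also $\widehat{\nabla V}(0)=0$ by translation invariance. Since $d\ge2+d/2$, Lemma 4.5 proves (4.14) for $t=0$.

For $t>0$, let $X'$ arise from $X$ by adding independent $N(0,2t\,\mathrm{Id})$ vectors. Then $X'$ is uniform and $\nabla V_t(X')=\mathbb E[\nabla V(X)\mid X']$. Moreover, $e_k(X_i')=\zeta_ie_k(X_i)$, where the $\zeta_i$ are i.i.d., of modulus one, and independent of $X$. By Jensen's inequality,
$$\mathbb E|\widehat{\nabla V_t}(k)|^2\le\mathbb E\Big|\sum_i\zeta_ie_k(X_i)\nabla_iV\Big|^2\le\mathbb E|\widehat{\nabla V}(k)|^2+\mathbb E|\nabla_1V|^2.$$
This proves (4.14).

*Step 2: Decay under the heat flow.* Let $a=e^{\mathrm i\theta V_t}\nabla V_t$, with $t\ge0$ and $\theta\in\mathbb R$ arbitrary. This symmetric field is a gradient, so it has mean zero. Also $\langle a\rangle_h=\langle\nabla V_t\rangle_h$. Lemma 4.4 and (4.14) give $\mathbb E|\Pi_ha|^2\lesssim\ell nh^{-2-d/2}$. Summing over dyadic shells, and using $|\alpha|\ge2\pi/L$ for $\alpha\ne0$, we obtain
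$$\mathbb E|P_sa_1|^2\lesssim\ell\,(1+s)^{-1-d/4}e^{-4\pi^2s/L^2}.\tag{4.15}$$
For $t=\theta=0$, this proves (i), since $\operatorname{Var}V=2\int_0^\infty\mathbb E|P_s\nabla V|^2ds$.

Let $\omega=P_{t'}w$ for any $t'\ge0$. Then $\omega_1$ has bounded moments of all orders below $d$, and $P_sa_1$ has bounded moments of all orders. Two applications of Hölder's inequality give
$$\mathbb E[\omega_1|P_sa_1|^2]\lesssim\big(\mathbb E|P_sa_1|^2\big)^\gamma\qquad\text{for every }0<\gamma<1-1/d.$$
By (4.15),
$$\|P_sa\|_\omega\lesssim\sqrt{\ell n}\,(1+s)^{-\beta}e^{-s/L^2}\qquad\text{for every }\beta<\beta_d:=\tfrac12\big(1+\tfrac d4\big)\big(1-\tfrac1d\big),\tag{4.16}$$
uniformly in $t,t',\theta$. We have $\beta_4=3/4$, $\beta_5=9/10$, and $\beta_d\ge25/24$ for $d\ge6$. If $\beta$ is close to $\beta_d$, the right side of (4.16) has integral $O(\sqrt n\,\Lambda)$ over $s\ge0$. Hence (4.1) yields
$$|\operatorname{Cov}(Z,e^{\mathrm i\theta V_t})|\lesssim|\theta|\sqrt n\,\Lambda\,\|\nabla Z\|_{1/P_tw}.\tag{4.17}$$
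The case $t=0$ is (ii).

*Step 3: Normal approximation.* Let
$$m(t)=e^{-\theta^2(\operatorname{Var}V-\operatorname{Var}V_t)/2}\,\mathbb Ee^{\mathrm i\theta V_t}.$$
Then $m(0)=\mathbb Ee^{\mathrm i\theta V}$ and $m(\infty)=e^{-\theta^2\operatorname{Var}V/2}$. Integration by parts gives
$$|m'(t)|\le\theta^2\big|\operatorname{Cov}(|\nabla V_t|^2,e^{\mathrm i\theta V_t})\big|.$$
Since $\nabla^2V_t=P_t\nabla^2V$, (4.10) implies $|\nabla^2V_t(y,y')|\lesssim|y|_{P_tw}|y'|_{P_tw}$. Therefore
$$\big\|\nabla|\nabla V_t|^2\big\|_{1/P_tw}\lesssim\|P_t\nabla V\|_{P_tw}.$$
By (4.17), and (4.16) with $a=\nabla V$,
$$|m(0)-m(\infty)|\lesssim|\theta|^3\sqrt n\,\Lambda\int_0^\infty\|P_t\nabla V\|_{P_tw}\,dt\lesssim|\theta|^3n\Lambda^2.$$
This is (iii). $\square$

### 4.5. Some auxiliary lemmas

No constant in this section depends on $\delta$.

**Lemma 4.6.** *Let $g$ be band-limited.*

(i) *For $r\ge0$,* $\ \sup_{B(x,r)}(|g|+|\nabla g|)^2\lesssim(1+r)^{2d+2}\int_{\mathbb T}|g|^2\varpi(\cdot-x)$.

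(ii) *For every $x$ and every $a=(a_1,\dots,a_n)$,*
$$\sum_i\frac{\varpi(x-X_i)}{N_i}\lesssim1,\qquad\sum_i\frac{|g(X_i)|^2}{N_i}\lesssim\int_{\mathbb T}|g|^2,\qquad\sum_{|k|\le1}|\widehat a(k)|^2\lesssim\sum_iN_i|a_i|^2.$$

(iii) *If $\int g=0$ and $q<\infty$, then $\|\sum_jg(x-X_j)\|_q^2\lesssim\int_{\mathbb T}|g|^2$, both for fixed $x$ and for $x=X_1$.*

*Proof.* Write $g=g*\kappa_0$, where $\kappa_0$ is a Schwartz function whose Fourier transform equals one on the unit ball. Then (i) follows from the Cauchy–Schwarz inequality.

If $X_i$ lies in a given unit cube, then $N_i$ is at least a constant times the number of points in that cube. This proves the first bound in (ii). The second follows from it and (i), and the third is dual to the second.

By (i), $\sup|g|^2\lesssim\int|g|^2$. Hence (iii) follows from Rosenthal's inequality. $\square$

**Lemma 4.7.** *For fixed $m\ge1$ and $q<\infty$, we have $\|\nabla_1Q_m\|_q^2\lesssim K_{2m-1}/n$. Moreover,*
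$$\partial Q_m=2(1-1/n)K_{m+1}+2Q_{m+1}+\mathcal R_m,\qquad\mathbb E\mathcal R_m=0,\qquad\|\mathcal R_m\|_2^2\lesssim K_3K_{2m-1}/n.$$

*Proof.* Since $\nabla_iQ_m=2\sum_j\nabla g_m(X_i-X_j)$ and $\int|\nabla g_m|^2=K_{2m-1}/n$, the first claim follows from Lemma 4.6(iii). The mean of $\partial Q_m$ is given by (4.2), and
$$\partial Q_m=2\sum_i\sum_{j,j'\ne i}\nabla g_2(X_i-X_j)\cdot\nabla g_m(X_i-X_{j'}).$$
If $j\ne j'$, averaging a summand over $X_j$ or $X_{j'}$ gives zero. Averaging it over $X_i$ gives $n^{-1}g_{m+1}(X_j-X_{j'})$, and these projections contribute $2(1-2/n)Q_{m+1}$ in total.

After centering, the remaining terms form completely degenerate U-statistics of orders three and two. Using $\sup|\nabla g_2|^2\lesssim\int|\nabla g_2|^2$, both have variance
$$\lesssim n\int|\nabla g_2|^2\int|\nabla g_m|^2=K_3K_{2m-1}/n.$$
The term $4Q_{m+1}/n$ satisfies the same bound, since $K_{2m+2}\le K_3K_{2m-1}$. $\square$

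Bounds of the next type come from the large-scale regularity theory of Goldman, Huesmann and Otto [14]; see also [13] and the cell-radius estimates in [11]. We include a direct proof that follows their strategy of descending through the scales.

**Lemma 4.8.** *For every $q<\infty$, $\|r_1\|_q\lesssim1$.*

*Proof.* Let $\mathfrak n=\sum_{y\in\mathcal X}\delta_y$. Let $\varrho$ be a smooth radial probability density supported in $B_1=B(0,1)$, and let $\varrho_r=r^{-d}\varrho(\cdot/r)$. Let $\mathcal G$ be the Green function of the Laplacian on $\mathbb T$. Put
$$\Psi=\sum_j(\mathcal G*\varrho)(\cdot-X_j),\qquad\zeta(x)=1+\mathfrak n(B(x,1))+|\nabla\Psi(x)|.$$
Since $|\nabla\mathcal G*\varrho(x)|\lesssim(1+|x|)^{1-d}$ in the torus distance, Rosenthal's inequality bounds all moments of $\zeta(0)$. Write $\operatorname{av}_B$ for the average over $B$. By stationarity and the Hardy–Littlewood inequality,
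$$\gamma=\sup_{R>0}\big(\operatorname{av}_{B_R}\zeta^2\big)^{1/2}\ge1$$
also has bounded moments of all orders. We will show that $\sup_{B_1}|D|\lesssim\gamma$.

We need three elementary inequalities. Convexity of $u+|x|^2/2$ gives (cf. [9, Section 6.3])
$$u(T)-u\ge\tfrac12|D|^2,\qquad\sup_{B(x,r)}|D|\lesssim r+\operatorname{av}_{B(x,2r)}|D|.\tag{4.18}$$
Writing $\mathfrak n-1=(\mathfrak n-\mathfrak n*\varrho)+\operatorname{div}\nabla\Psi$, we also have
$$\Big|\int f\,d(\mathfrak n-1)\Big|\lesssim\int\zeta(x)\sup_{B(x,2)}|\nabla f|\,dx.\tag{4.19}$$
This holds for Lipschitz $f$, either on $\mathbb T$ or with compact support in $\mathbb R^d$.

Put $E(R)=(\operatorname{av}_{B_R}|D|^2)^{1/2}$. Taking $f=u$ in (4.19) and using (4.18), we get $F\lesssim n\gamma^2$. Hence $E(R)\lesssim\gamma$ for $R\ge L/100$. We now choose a small constant $\eta$, then a large $A$, and then a large $K$. We claim that
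$$K\gamma\le R\le L/100,\quad E(R')\le A\gamma\ \text{ for all }R'\ge2R\qquad\Longrightarrow\qquad E(R)\le A\gamma.\tag{4.20}$$

Assume the hypothesis of (4.20). Use (4.18) with $r$ a small multiple of $R+|y|$. For $K$ large, this gives
$$|D(y)|\le\eta^2(R+|y|),\qquad y\in\mathbb R^d.\tag{4.21}$$
Now set $r=\eta R\ge1$ and $u_r=u*\varrho*\varrho_r$. Fix $x\in B_{5R}$, and let $f(y)$ be a coordinate of $\nabla(\mathcal G*\varrho*\varrho_r)(x-y)$. Then $-\int_{\mathbb T}\nabla f\cdot D$ is the corresponding coordinate of $\nabla u_r(x)$, and $\int_{\mathbb T}(f(T)-f)$ is that of $\nabla\Psi*\varrho_r(x)$.

On the period cube centered at $x$, we have $|\nabla^2f(y)|\lesssim(r+|y-x|)^{-d-1}$. By (4.21), $|D(y)|\le\frac12(r+|y-x|)$. Taylor's formula therefore gives
$$|\nabla u_r(x)|\lesssim\zeta*\varrho_r(x)+\int_{\mathbb R^d}\frac{|D(y)|^2\,dy}{(r+|y-x|)^{d+1}}\le C_\eta\Big(\gamma+\frac{A^2\gamma^2}R\Big)\le2C_\eta\gamma,$$
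provided that $K\ge A^2$. Also, $\|u-u_r\|_{L^2(B_{5R})}\lesssim r\|D\|_{L^2(B_{6R})}$. With $\bar u=u-u_r(0)$, it follows that
$$\big(\operatorname{av}_{B_{5R}}\bar u^2\big)^{1/2}\lesssim(C_\eta+\eta A)\gamma R.\tag{4.22}$$

Let $\chi$ be a cutoff with $\mathbf 1_{B_{2R}}\le\chi\le\mathbf 1_{B_{3R}}$ and $|\nabla\chi|\lesssim1/R$. By (4.18) and (4.21),
$$\frac12\int_{B_R}|D|^2\le\int\chi(T)\big(u(T)-u\big)=\int\chi\bar u\,d(\mathfrak n-1)-\int_{B_{5R}}\big(\chi(T)-\chi\big)\bar u.$$
For the first term on the right, use (4.19) and
$$\sup_{B(x,2)}|\nabla(\chi\bar u)|\lesssim\big(1+\operatorname{av}_{B(x,4)}|D|+|\bar u(x)|/R\big)\mathbf 1_{B_{4R}}(x).$$
For the second, use $|\chi(T)-\chi|\lesssim|D|/R$. The Cauchy–Schwarz inequality and (4.22) give
$$E(R)^2\le(C_\eta'A+C\eta A^2)\gamma^2,$$
where $C$ depends only on $d$. Choosing $\eta$ small and then $A$ large proves (4.20).

By downward induction, $E(R)\le A\gamma$ for all $R\ge K\gamma$. Now (4.18) with $r=K\gamma$ yields $\sup_{B_1}|D|\lesssim\gamma$.

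Finally, let $x^*\in A_1$ satisfy $|x^*-X_1|=r_1$. The set $x^*+\frac14(A_1-x^*)$ lies in $A_1$ and has volume $4^{-d}$, and $|D|\ge r_1/2$ on it. Hence, by exchangeability and stationarity,
$$\mathbb Er_1^q\lesssim\mathbb E\int_{A_1}|D|^q=\mathbb E\operatorname{av}_{B_1}|D|^q\lesssim\mathbb E\gamma^q\lesssim1.\qquad\square$$

**Lemma 4.9.** *We have $\|w_1\|_q+\|\Omega(x)\|_q\lesssim1$ for $q<d$, and $\|N_1\|_q+\|P_1w_1\|_q\lesssim1$ for all $q<\infty$.*

*Proof.* By Rosenthal's inequality and Lemmas 4.6(iii) and 4.8, all moments of $N_1$, $b_1$ and $r_1$ are bounded. Since $P(\tau_1\le t)\lesssim t^d$, Hölder's inequality gives the bound for $w_1$.

By Lemma 4.6(ii) and Jensen's inequality,
$$\Omega(x)^q\lesssim\sum_iw_i^qN_i^{q-1}\varpi(x-X_i).$$
Integrating over $x$ and using stationarity gives the bound for $\Omega$.

Lastly,
$$(1+\tau_1^{-1})^2\lesssim1+\sum_{j\ne1}|X_1-X_j|^{-2}\mathbf 1\{|X_1-X_j|\le1\}.$$
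The function $|x|^{-2}\mathbf 1\{|x|\le1\}$ is integrable, so $P_1(1+\tau_1^{-1})^2\lesssim N_1$. The Cauchy–Schwarz inequality for $P_1$ now bounds all moments of $P_1w_1$. $\square$
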